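\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\newcommand{\ep}{\varepsilon}
\newcommand{\gad}[1]{\mathsf{#1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Planar graphs with any number of independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every positive integer is the number of independent sets of a
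connected planar graph. This settles the planar version of Linek's problem,
posed by Chan, Heilman and Panova. The proof realizes a variant of the Euclidean
algorithm by operations on graphs. We also show that $\Omega(N^{0.501})$ integers
up to $N$ are numbers of independent sets of trees.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Main results}\label{ss:main}
A set of vertices in a simple graph $G$ is \emph{independent} if it spans no edge.
The number $i(G)$ of such sets, including the empty set, is the partition function
of the hard-core model at activity one. In chemical graph theory it is called the
Merrifield--Simmons index.

Which integers are values of $i(G)$? All of them are, since $i(K_n)=n+1$.
In 1989, Linek \cite{Lin89} showed that bipartite graphs already give every positive
integer, and asked whether trees miss infinitely many. His question is still open.
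Both of these constructions use dense graphs, in which it is easy to change the
count by a small amount. In a graph of bounded degree, by contrast, adding a vertex
multiplies the count by a factor bounded away from~$1$.

Chan, Heilman and Panova \cite{CHP} recently took up the problem for sparse graphs.
They proved that the values of $i(G)$ on connected planar graphs have density one
\cite[Thm~1.5]{CHP}, and proposed that there are no exceptions at all. Following
them, we regard the empty graph as connected; it accounts for the value~$1$.

\begin{conj}[{Planar Linek's Problem \cite[Conj.~1.6]{CHP}}]\label{conj:planar}
For every integer $m\ge1$ there is a connected planar graph $G$ with $i(G)=m$.
\end{conj}

We prove this conjecture, with additional restrictions on the graph.

\begin{thm}[Main Theorem]\label{t:main}
For every integer $m\ge1$ there is a connected planar graph $G$, of maximum degree
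at most $8$ and treewidth at most $4$, such that $i(G)=m$.
\end{thm}

\begin{rem}
The construction is explicit, and the size of the graph is optimal up to a constant
factor. Indeed, a planar graph on $n$ vertices has an independent set of size at
least $n/4$, so $\log_2 m\le n\le 4\log_2 m$.
\end{rem}

Much less is known about trees. Let
\[
\cI(N)\,:=\,\big\{\,i(T)\,:\,T\text{ is a tree}\,\big\}\cap\{1,\ldots,N\}.
\]
Computations suggest that every integer greater than $88013$ comes from a tree
\cite[Conj.~1.2]{CHP}. The best lower bound we are aware of is
$|\cI(N)|\ge N^{c-o(1)}$ with $c\approx0.1966$, see \cite[Thm~1.3]{CHP}.
It is noted in \cite[\S6.1]{CHP} that $c=1/2$ would follow from Hensley's conjecture
on continued fractions with partial quotients $1$ and~$2$. Our second result passes
this exponent unconditionally.

\begin{thm}\label{t:trees}
We have $|\cI(N)|=\Omega(N^{0.501})$.
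\end{thm}

\subsection{Ingredients}\label{ss:ingredients}
Our starting point is the method of Chan, Kontorovich and Pak \cite{CKP} for
prescribing the number of spanning trees of a planar graph. They mark an edge, split
the count into two parts according to that edge, and find planar operations which
act on the resulting vector by integer matrices. A continued fraction expansion of
the target vector is then a recipe for the graph.
The proof of Theorem~\ref{t:main} has three steps.
\begin{enumerate}
\item We attach a pair $(a,b)$ with $a+b=i(G)$ to a graph with a marked edge, and
find five planar operations which act linearly on this pair and preserve $|a-b|$
(see~\S\ref{ss:CF}).
\item No finite list of such operations reaches all pairs with $|a-b|=1$.
We obtain the missing pairs by gluing two graphs whose counts are nearly symmetric
in the two ends of the marked edge (see~\S\ref{ss:product}).
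\item We run these operations backwards, as a Euclidean algorithm on pairs of
consecutive integers (see~\S\ref{ss:Euclid}).
\end{enumerate}
For trees we have no such algorithm. Theorem~\ref{t:trees} follows instead from a
lower bound on the dimension of a thin orbit (see~\S\ref{ss:dim}).

\subsection{Continued fractions and graphs}\label{ss:CF}
A \emph{marked graph} $(G,u,v)$ is a graph with an ordered pair of adjacent vertices
$u,v$, called the \emph{marks}. We allow either mark, or both, to be absent.
Let $a$ be the number of independent sets of $G$ which contain a mark, and let $b$ be
the number of those which do not. We call $(a,b)$ the \emph{pair} of the marked graph.

A marked graph is \emph{good} if it is planar, has treewidth at most $4$ and maximum
degree at most $8$, its marks have degree at most $5$, and each of its components
contains a mark. The last condition implies that it is connected. Denote by $\cP$
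the set of pairs of good marked graphs.

The method of \cite{CKP} was first applied to independent sets in \cite{CHP}, with a
single mark. There the maps $(a,b)\mapsto(b,a+kb)$ are realized by planar operations
for $1\le k\le5$. This yields every denominator of a continued fraction with partial
quotients at most $5$, and these denominators have density one by the work of
Bourgain--Kontorovich \cite{BK14} and Huang \cite{Hua15}. To obtain all integers in
this way, one needs Zaremba's conjecture with the constant~$5$. The recent work of
Shkredov \cite{Shk26} and Zhang \cite{Zha26} on that conjecture gives only a very
large constant, and so does not apply.

We use matrices which are not unimodular. Acting on column vectors, they are
\begin{equation}\label{eq:matrices}
A=\mat0211,\quad B=\mat1322,\quad C=\mat3544,\quad D=\mat0312,\quad E=\mat1524.
\end{equation}
In terms of $r=a/b$, these are steps of a generalized continued fraction. For
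example, $A$ sends $r$ to $2/(1+r)$, and $D$ sends $r$ to $3/(2+r)$.
For each of the five matrices, the image $(a',b')$ of $(a,b)$ satisfies
\begin{equation}\label{eq:flip}
a'-b'\,=\,b-a.
\end{equation}
Thus a difference of $1$ between the two counts survives while the counts themselves
grow exponentially.

\subsection{Highly divisible integers}\label{ss:product}
There is a simple obstruction to reaching every pair $(t\pm1,t)$ by matrices of this
kind. Suppose that the bottom row of a matrix is $(\gamma,\delta)$ with
$\gamma,\delta\ge1$, and that $a=b\pm1$. Then $b'=(\gamma+\delta)b\pm\gamma$ is not
divisible by $\gamma+\delta$. A finite list of such matrices therefore misses every
$t$ which is divisible by all the sums $\gamma+\delta$. For \eqref{eq:matrices},
these are the multiples of~$24$. They are supplied by part (iii) of the next theorem.

\begin{thm}[Main Graph Theorem]\label{t:graph}
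The set $\cP$ has the following properties.
\begin{enumerate}
\item It is mapped into itself by each of the matrices in \eqref{eq:matrices}.
\end{enumerate}
Further, let $(a,b)\in\cP\cup\{(1,0)\}$ with $|a-b|=1$, let $s:=a+2b$, and let
$j\ge0$. Then:
\begin{enumerate}\setcounter{enumi}{1}
\item for $t=3^j s$, the pair $(t,t)$ is in $\cP$;
\item for $t=24\cdot3^j s$, both pairs $(t+1,t)$ and $(t-1,t)$ are in $\cP$.
\end{enumerate}
\end{thm}

Part (iii) is a graph-theoretic form of the identity
\begin{equation}\label{eq:identity}
(8s+\ep)\cdot\frac{3^{j+1}+\sigma}{2}\;+\;(8s-\ep)\cdot\frac{3^{j+1}-\sigma}{2}
\;=\;24\cdot3^js+\ep\sigma,
\end{equation}
in which $\ep,\sigma\in\{\pm1\}$ and the cross terms cancel.

\subsection{A Euclidean algorithm}\label{ss:Euclid}
The rest of the argument is arithmetic. As in the binary gcd algorithm
\cite[\S4.5.2]{Knu98}, each step is chosen according to a congruence.

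\begin{thm}[Main Diophantine Theorem]\label{t:dioph}
The set $\cP$ contains every pair of integers $(a,b)$ with $b\ge1$ and $|a-b|\le1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:dioph} with $a=\lfloor m/2\rfloor$ and $b=\lceil m/2\rceil$.
A good marked graph with this pair has $a+b=m$ independent sets, and has all the
other required properties.
\end{proof}

\subsection{Trees and a thin orbit}\label{ss:dim}
A rooted tree is a marked graph whose only mark is the root. The pairs of rooted
trees include an orbit of matrices whose determinants are, up to sign, products of
$2$'s and $3$'s. We show that this orbit grows faster than linearly. In the language
of \cite[\S3.2]{CKP}, its dimension exceeds~$1/2$.

\begin{thm}[Main Dimension Theorem]\label{t:dim}
Rooted trees have $\Omega(N^{1.002})$ distinct pairs $(a,b)$ with $a\le b\le N$.
\end{thm}

The passage from pairs to values is the one used in \cite[\S3.2]{CKP} and
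\cite[\S3]{CHP}; see also \cite{ABG}.

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Let $T$ be a rooted tree with pair $(a,b)$, where $a\le b\le N/3$. Let $T'$ be obtained
by attaching a leaf to the root. The numbers $i(T)=a+b$ and $i(T')=a+2b$ lie in
$\cI(N)$, and together they determine $(a,b)$. By Theorem~\ref{t:dim}, we get
$|\cI(N)|^2=\Omega(N^{1.002})$.
\end{proof}

\subsection{Paper structure}
It remains to prove Theorems~\ref{t:graph}, \ref{t:dioph} and~\ref{t:dim}. This is
done in Sections~\ref{s:graphs}, \ref{s:Euclid} and~\ref{s:dim}, respectively.
All the calculations can be checked by hand. Section~\ref{s:final} discusses what is
left open.

\section{Planar gadgets and their matrices}\label{s:graphs}

\subsection{Recursion identities}\label{ss:rec}
We need to tell the two marks apart. The \emph{vector} of a marked graph is
\[
\bv(G,u,v)\,:=\,(x,y,z),
\]
where $x$, $y$ and $z$ count the independent sets which contain $u$, contain $v$, and
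contain neither. An absent mark contributes the entry $0$. The pair of the marked
graph is $(a,b)=(x+y,z)$.

A \emph{gadget} is a graph $\Gamma$ with two vertex-disjoint edges, the \emph{input}
$uv$ and the \emph{output} $u'v'$. Its other vertices are called \emph{interior}.
To apply $\Gamma$ to a marked graph $(G,u,v)$, identify the input vertices with the
marks of the same name, merging the two copies of the edge $uv$. Then declare $u',v'$
to be the new marks. If a mark of $G$ is absent, the corresponding input vertex is
first deleted from~$\Gamma$.

We use eight gadgets. Seven of them are listed in Table~\ref{tab:gadgets}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
 & interior & edges other than $uv$ and $u'v'$ & new vector\\ \hline
$\gad A$ & none & $u'u,\ u'v,\ v'u,\ v'v$ & $(b,\ b,\ a+b)$\\
$\gad B$ & $w$ & $u'u,\ u'v,\ v'w$ & $(2b,\ a+b,\ 2a+2b)$\\
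$\gad C$ & $w,p,q$ & $u'u,\ u'v,\ u'p,\ u'q,\ v'w,\ wp,\ wq,\ pq$
 & $(2b,\ 3a+3b,\ 4a+4b)$\\
$\gad D$ & $w$ & $u'u,\ u'v,\ v'u,\ v'v,\ wu,\ wv,\ v'w$ & $(2b,\ b,\ a+2b)$\\
$\gad E$ & $w,p$ & $u'u,\ u'v,\ wu,\ wv,\ v'w,\ v'p$ & $(4b,\ a+b,\ 2a+4b)$\\
$\gad F$ & $w$ & $u'u,\ u'v,\ wu,\ wv,\ u'w,\ v'w$ & $(b,\ a+b,\ a+2b)$\\
$\gad W$ & $w$ & $u'v,\ v'u,\ wu,\ wv,\ u'w,\ v'w$ & $(x+z,\ y+z,\ x+y+2z)$
\end{tabular}
\medskip
\caption{Seven gadgets, and their effect on a marked graph with vector $(x,y,z)$
and pair $(a,b)$.}
\label{tab:gadgets}
\end{table}

The eighth gadget $\gad Q$ is drawn in Figure~\ref{f:Q}. Its interior consists of a
complete graph on $\{1,2,3,4\}$ and a vertex $5$ adjacent to $1$ and $2$. The vertices
$u,v,u',v'$ form a $4$-cycle in this order, and their interior neighbors are
\[
N(u)=\{2,5\},\qquad N(v)=\{1,5\},\qquad N(u')=\{1\},\qquad N(v')=\{3\}.
\]

\begin{figure}[ht]
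\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=17pt}]
\node (u) at (-2.6,1.9) {$u$};
\node (v) at (-2.6,-1.9) {$v$};
\node (U) at (3.2,-1.9) {$u'$};
\node (V) at (3.2,1.9) {$v'$};
\node (n1) at (0,-1.2) {$1$};
\node (n2) at (0,1.2) {$2$};
\node (n3) at (2.1,0) {$3$};
\node (n4) at (0.75,0) {$4$};
\node (n5) at (-1.3,0) {$5$};
\draw[very thick] (u)--(v) (U)--(V);
\draw (v)--(U) (V)--(u);
\draw (n1)--(n2) (n1)--(n3) (n1)--(n4) (n2)--(n3) (n2)--(n4) (n3)--(n4);
\draw (n5)--(n1) (n5)--(n2);
\draw (u)--(n2) (u)--(n5) (v)--(n5) (v)--(n1) (U)--(n1) (V)--(n3);
\end{tikzpicture}
\caption{The gadget $\gad Q$.}
\label{f:Q}
\end{figure}

\begin{lemma}\label{l:vectors}
The gadgets in Table~\ref{tab:gadgets} act on vectors as stated there. The gadget
$\gad Q$ acts by
\begin{equation}\label{eq:Q}
(x,y,z)\ \longmapsto\ (3x+7z,\ 3y+6z,\ 4x+4y+8z).
\end{equation}
\end{lemma}

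\begin{proof}
Let $H$ be the graph induced on the interior of a gadget. Fix the intersection $S$ of
an independent set with $\{u,v\}$, and its intersection $S'$ with $\{u',v'\}$. There
can be no edge between $S$ and $S'$. The part of the set inside $G$ can be chosen in
$x$, $y$ or $z$ ways, according to~$S$. Its part inside $H$ can be chosen independently,
in $i\big(H-N(S\cup S')\big)$ ways, where $N$ denotes the set of interior neighbors.

In the gadgets $\gad A,\ldots,\gad F$, the vertices $u$ and $v$ have the same neighbors
outside the input edge, so the result depends only on $(a,b)$. Take $\gad C$, for
example. If $u'$ is used, then $S=\varnothing$ and only $w$ is free, which gives $2b$.
If $v'$ is used, then $S$ is arbitrary and the edge $pq$ is free, which gives $3(a+b)$.
If neither is used, then the triangle $wpq$ is free, which gives $4(a+b)$.
In all other rows of the table $H$ has no edges, so each free interior vertex
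contributes a factor of~$2$, and the entries can be read off directly.

For $\gad Q$, the vertex sets of the graphs $H-N(S\cup S')$ are as follows:
\[
\begin{array}{c|ccc}
 & S=\{u\} & S=\{v\} & S=\varnothing\\ \hline
S'=\{u'\} & \{3,4\} & \text{not allowed} & \{2,3,4,5\}\\
S'=\{v'\} & \text{not allowed} & \{2,4\} & \{1,2,4,5\}\\
S'=\varnothing & \{1,3,4\} & \{2,3,4\} & \{1,2,3,4,5\}
\end{array}
\]
The only independent sets of $H$ with more than one element are $\{3,5\}$ and
$\{4,5\}$. The three rows therefore give the coefficients $(3,0,7)$, $(0,3,6)$ and
$(4,4,8)$.
\end{proof}

We will use two standard facts about gluing graphs along a clique of size at most~$2$.
If both graphs are planar, then so is the result. If both have treewidth at most $4$,
then so does the result.

\begin{lemma}\label{l:good}
Each of the eight gadgets takes good marked graphs to good marked graphs.
\end{lemma}

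\begin{proof}
In the gadgets of Table~\ref{tab:gadgets}, every block has at most five vertices and
is different from $K_5$. These gadgets are thus planar and have treewidth at most~$4$.

Figure~\ref{f:Q} is a planar drawing of $\gad Q$. The cycle $2,5,1,3$ contains the chord
$12$ and the vertex $4$. It lies inside the cycle $u,v,u',v'$, and the edges
$u2$, $u5$, $v5$, $v1$, $u'1$, $v'3$ join the two cycles in this cyclic order.
For a tree decomposition of $\gad Q$ of width $4$, take the central bag
$\{v,v',1,2,5\}$ and join it to the bags $\{u,v,v',2,5\}$, $\{v,u',v',1\}$ and
$\{v',1,2,3\}$. Then join the last of these to $\{1,2,3,4\}$.

Applying a gadget is a gluing along a clique of size at most $2$, so planarity and the
treewidth bound are preserved. In each gadget $\Gamma$, the graph $\Gamma-u-v$ is
connected and contains a neighbor of $u$ and a neighbor of $v$. Hence the new graph is
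connected. Finally, each old mark gains at most $3$ neighbors, the new marks have degree
at most $5$, and interior vertices have degree at most~$6$.
\end{proof}

Our last operation combines two marked graphs. Suppose that both marks of $(G,u,v)$ are
present, and let $(G_1,u_1,v_1)$ be disjoint from it. Let $G*G_1$ be the union of these
graphs together with the edges $uv_1$ and $vu_1$, where an edge to an absent mark is
omitted. The marks of $G*G_1$ are $u$ and~$v$.

\begin{lemma}\label{l:product}
If $G$ and $G_1$ have vectors $(x,y,z)$ and $(x_1,y_1,z_1)$, then $G*G_1$ has vector
\[
\big(x(x_1+z_1),\ y(y_1+z_1),\ z(x_1+y_1+z_1)\big).
\]
If $G$ and $G_1$ are good and the marks of $G$ have degree at most $4$, then $G*G_1$ is good.
\end{lemma}

\begin{proof}
The only new constraints are that $u$ excludes $v_1$ and $v$ excludes $u_1$. This gives
the formula. To build $G*G_1$, first glue the cycle $u,v,u_1,v_1$, with absent marks
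deleted, to $G$ along $uv$. Then glue on $G_1$ along its marks. Both gluings preserve
planarity and the treewidth bound. The result is connected, and each of the marks
involved gains at most one neighbor.
\end{proof}

\subsection{Proof of Theorem~\ref{t:graph}}\label{ss:proof-graph}
Add the first two entries of the vectors in Table~\ref{tab:gadgets}. This shows that
$\gad A,\ldots,\gad E$ act on pairs by the matrices $A,\ldots,E$. Together with
Lemma~\ref{l:good}, this proves~(i).

Now let $(a,b)$ and $s=a+2b$ be as in the theorem, and put $\ep:=b-a\in\{\pm1\}$.
There is a good marked graph $G_0$ with vector
\begin{equation}\label{eq:G0}
(b,\ a+b,\ s).
\end{equation}
Indeed, if $(a,b)\in\cP$, apply $\gad F$ to a good marked graph with this pair.
If $(a,b)=(1,0)$, take a single vertex marked $v$, which has vector $(0,1,1)$.

Call a vector \emph{balanced} if $x+y=z$. The gadget $\gad W$ sends a balanced vector
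$(x,y,z)$ to $(2x+y,\,x+2y,\,3z)$. So it keeps the vector balanced, preserves $x-y$,
and triples~$z$. Since \eqref{eq:G0} is balanced, $j$ applications of $\gad W$ to $G_0$
give the pair $(3^js,3^js)$. This proves~(ii).

For (iii), let $G$ be the result of applying $\gad Q$ to $G_0$. It is good, and both
its marks have degree~$3$. By \eqref{eq:Q}, its vector is
\[
(7a+17b,\ 9a+15b,\ 12a+24b)\;=\;(8s+\ep,\ 8s-\ep,\ 12s).
\]
Next, fix $\sigma\in\{\pm1\}$. Take a single vertex, marked $u$ if $\sigma=1$ and marked
$v$ if $\sigma=-1$. Its vector is balanced, with $x-y=\sigma$ and $z=1$.
After $j$ applications of $\gad W$, we obtain a good marked graph $G_1$ with vector
\[
\Big(\frac{3^j+\sigma}2,\ \frac{3^j-\sigma}2,\ 3^j\Big).
\]
By Lemma~\ref{l:product}, the marked graph $G*G_1$ is good and has vector
\[
\Big((8s+\ep)\,\frac{3^{j+1}+\sigma}2,\ \ (8s-\ep)\,\frac{3^{j+1}-\sigma}2,\ \
24\cdot3^js\Big).
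\]
By \eqref{eq:identity}, its pair is $(t+\ep\sigma,\,t)$ with $t=24\cdot3^js$.
The two choices of $\sigma$ give the two pairs in~(iii). \qed

\section{The Euclidean algorithm}\label{s:Euclid}

\subsection{Proof of Theorem~\ref{t:dioph}}
We begin with an observation. Let $s\ge1$ be an integer not divisible by $3$, and let
$\ep\in\{\pm1\}$ satisfy $s\equiv-\ep\pmod3$. Define
\[
\pi(s)\,:=\,\Big(\frac{s-2\ep}3,\ \frac{s+\ep}3\Big).
\]
Then $(a,b)=\pi(s)$ is a pair of integers with
\begin{equation}\label{eq:pi}
a+2b=s\qquad\text{and}\qquad b-a=\ep.
\end{equation}
We have $\pi(1)=(1,0)$, while $1\le b<s$ for $s\ge2$.

We now show, by induction on $t\ge1$, that
\begin{equation}\label{eq:claim}
(t+\eta,\,t)\in\cP\qquad\text{for both }\ \eta\in\{\pm1\}.
\end{equation}
Four pairs are realized directly. The empty graph gives $(0,1)$. An edge gives $(2,1)$
when both its ends are marked, and $(1,2)$ when one end is marked. A triangle with a
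pendant vertex, marked at that vertex only, gives $(3,4)$. Assume from now on that
$(t+\eta,t)$ is none of these four.

\smallskip
\emph{Case 1: $t$ is not divisible by $8$.}
Write $t=2^kn$, with $n$ odd and $k\in\{0,1,2\}$. Put
\[
(a,b)\,:=\,\Big(\frac{n-\eta}2,\ \frac{n+\eta}2\Big).
\]
We have $b=0$ only when $n=1$ and $\eta=-1$, and $b\ge t$ only when $t=\eta=1$.
These are exactly the four pairs above. So $1\le b<t$, and $(a,b)\in\cP$ by induction.
Apply $A$, $B$ or $C$, according as $k=0$, $1$ or $2$. The new second entry is
$2^k(a+b)=t$. By \eqref{eq:flip}, the new first entry is $t+\eta$.

\smallskip
\emph{Case 2: $t$ is divisible by $8$, but not by $3$.}
If $t\equiv-\eta\pmod3$, put $s:=t$. Otherwise $t\equiv\eta\pmod3$, and we put $s:=t/2$.
Either way $4\le s\le t$ and $s\equiv-\eta\pmod3$. By induction, $(a,b):=\pi(s)$ is in
$\cP$, and by \eqref{eq:pi} it has $b-a=\eta$. Apply $D$ if $s=t$, and $E$ if $s=t/2$.
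The new second entry is $s$ or $2s$, respectively, so it equals~$t$.
By \eqref{eq:flip}, the new first entry is $t+\eta$.

\smallskip
\emph{Case 3: $t$ is divisible by $24$.}
Write $t=24\cdot3^js$, where $j\ge0$ and $3\nmid s$. By induction,
$\pi(s)\in\cP\cup\{(1,0)\}$. Now Theorem~\ref{t:graph}(iii) gives $(t+\eta,t)\in\cP$.

\smallskip
This proves \eqref{eq:claim}. It remains to treat the pairs $(t,t)$ with $t\ge1$.
Write $t=3^js$ with $3\nmid s$. By \eqref{eq:claim}, we have
$\pi(s)\in\cP\cup\{(1,0)\}$, and Theorem~\ref{t:graph}(ii) gives $(t,t)\in\cP$. \qed

\subsection{An example}
Computations reported in \cite[\S1.3]{CHP} suggest that no graph of average degree at
most $2$ has exactly $71$ independent sets. For the pair $(36,35)$, the algorithm
returns
\[
(0,1)\ \xrightarrow{\ C\ }\ (5,4)\ \xrightarrow{\ B\ }\ (17,18)\
\xrightarrow{\ A\ }\ (36,35).
\]
Applying $\gad C$, $\gad B$ and $\gad A$ in turn to the empty graph therefore gives a
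connected planar graph with $10$ vertices and $71$ independent sets.

\section{Estimating the dimension for trees}\label{s:dim}

\subsection{An orbit without repetitions}\label{ss:orbit}
We use three standard operations on rooted trees, cf.\ \cite{Law10} and
\cite[\S3]{CHP}. The first attaches a leaf to the root and makes that leaf the new root.
The second attaches a leaf to the root, and the third attaches a pendant path with two
vertices; both keep the old root. They act on pairs by
\[
e(a,b)=(b,\,a+b),\qquad \ell(a,b)=(a,\,2b),\qquad h(a,b)=(2a,\,3b).
\]
Typical compositions create common factors of $a$ and $b$, cf.\ \cite{Wag09}. We avoid
this by using only the following ten \emph{moves}:
\begin{align*}
X_k(a,b)&:=e^2\ell^k(a,b)=\big(a+2^kb,\ a+2^{k+1}b\big), && 1\le k\le4,\\
Y_k(a,b)&:=e^2\ell^ke(a,b)=\big(b+2^k(a+b),\ b+2^{k+1}(a+b)\big), && 0\le k\le4,\\
Z(a,b)&:=eh(a,b)=(3b,\ 2a+3b), && \text{allowed only if }3\nmid a.
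\end{align*}
A path with four vertices, rooted at an end, has the pair $(3,5)$. Let $\cO$ be the set
of pairs obtained from $(3,5)$ by finite sequences of allowed moves.

\begin{lemma}\label{l:free}
Every $(a,b)\in\cO$ consists of coprime odd integers with $1/2<a/b\le3/4$. If $3\nmid a$,
then $a/b<5/8$. Distinct sequences of allowed moves lead to distinct pairs.
\end{lemma}

\begin{proof}
The first two assertions hold for $(3,5)$. Assume they hold for $(a,b)$, let $r:=a/b$,
and let $(a',b')$ be the result of an allowed move. The formulas show that $a'$ and $b'$
are odd. They are coprime, since $e$ preserves the gcd and
\[
\gcd(a,2^kb)=\gcd\big(b,2^k(a+b)\big)=1,\qquad\text{while}\quad
\gcd(2a,3b)=1\ \text{ if }\ 3\nmid a.
\]
For $X_k$ and $Y_k$ we have $a'/b'=(1+\xi)/(2+\xi)$, where $\xi=2^{-k}r$ and
$\xi=2^{-k}/(1+r)$, respectively. In both cases $0<\xi<2/3$, so $1/2<a'/b'<5/8$.
For $Z$ we have $3\mid a'$ and $a'/b'=3/(3+2r)\in[2/3,3/4)$. This proves the first two
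assertions.

For the third, we recover the last move from $(a',b')$. By the above, it is $Z$ exactly
when $a'/b'\ge2/3$. Otherwise $e^{-2}(a',b')=(c,2^kd)$, where $(c,d)=(a,b)$ for $X_k$
and $(c,d)=(b,a+b)$ for $Y_k$. In both cases $1<d/c<2$, which determines $k$ and hence~$d$.
The move is $X_k$ if $d$ is odd, and $Y_k$ if $d$ is even. Each move is injective and
increases the second entry. So we can undo moves until we reach $(3,5)$, and this
recovers the whole sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{t:dim}}
As in \cite[\S4]{CKP}, which follows Pollicott and Vytnova \cite{PV22}, we bound the
dimension from below by exhibiting a test function which is increased by a transfer
operator. Here the function depends only on a congruence class:
\[
f(a,b)\,:=\,\begin{cases}1&\text{if }\ 3\mid a,\\ 1.2&\text{if }\ 3\nmid a.\end{cases}
\]

\begin{lemma}\label{l:test}
For every $(a,b)\in\cO$, we have
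\begin{equation}\label{eq:test}
\sum_{(a',b')}\,\frac{b}{b'}\,f(a',b')\ \ge\ 1.01\,f(a,b),
\end{equation}
where $(a',b')$ ranges over the results of all moves allowed at $(a,b)$.
\end{lemma}

\begin{proof}
Call $b/b'$ the \emph{weight} of a move. With $r=a/b$, the weights of $X_k$, $Y_k$ and $Z$ are
\begin{equation}\label{eq:weights}
\frac1{2^{k+1}+r}\,,\qquad \frac1{1+2^{k+1}(1+r)}\,,\qquad \frac1{3+2r}\,.
\end{equation}
All of them decrease with $r$.

First suppose that $3\mid a$, so that $3\nmid b$ and $r\le3/4$. Then $3\mid a'$ only for
$Y_1$ and $Y_3$. The sum in \eqref{eq:test} is at least
\[
1.2\,\Big(\frac4{19}+\frac4{35}+\frac4{67}+\frac4{131}+\frac29+\frac1{15}+\frac1{57}\Big)
+\frac18+\frac1{29}\ >\ 1.2\cdot0.721+0.159\ >\ 1.01.
\]

Now suppose that $3\nmid a$, so that $r<5/8$. The total weight of the ten moves is at least
\[
\Big(\frac8{37}+\frac8{69}+\frac8{133}+\frac8{261}\Big)
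+\Big(\frac4{17}+\frac2{15}+\frac1{14}+\frac1{27}+\frac1{53}\Big)+\frac4{17}\ >\ 1.154.
\]
Within each of the families $X_k$ and $Y_k$, the residue of $a'$ modulo $3$ depends only
on the parity of~$k$. It cannot vanish for both parities, because $\gcd(a,b)=1$.
Hence the moves with $3\nmid a'$ have total weight at least
\[
\Big(\frac8{69}+\frac8{261}\Big)+\Big(\frac2{15}+\frac1{27}\Big)\ >\ 0.316.
\]
The sum in \eqref{eq:test} thus exceeds $1.154+0.2\cdot0.316>1.01\cdot1.2$.
\end{proof}

Put $\theta:=1.002$. By \eqref{eq:weights}, every allowed move has $4\le b'/b\le57$.
Since $57^{0.002}<1.01$, Lemma~\ref{l:test} gives
\begin{equation}\label{eq:super}
\sum_{(a',b')}f(a',b')\,(b')^{-\theta}\ \ge\ f(a,b)\,b^{-\theta}.
\end{equation}

Let $N\ge285$, and start with the set $\{(3,5)\}$. As long as the set contains a pair
with $b\le N/57$, replace that pair by the results of all moves allowed at it.
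The process stops at a set $\cO_N\subset\cO$ whose pairs all satisfy $N/57<b\le N$.
By Lemma~\ref{l:free}, no pair is produced twice. By \eqref{eq:super}, the sum of
$f(a,b)\,b^{-\theta}$ over the set never decreases. Therefore,
\[
5^{-\theta}\ \le\ 1.2\,(N/57)^{-\theta}\,|\cO_N|.
\]
So $|\cO_N|=\Omega(N^\theta)$. Every element of $\cO_N$ is the pair of a rooted tree and
has $a\le b\le N$, which proves the theorem. \qed

\section{Final remarks and open problems}\label{s:final}

\subsection{}
We have not resolved Linek's original problem for trees, nor the weaker conjecture that
$|\cI(N)|=\Omega(N)$, see \cite[Conj.~1.4]{CHP}. The exponent in Theorem~\ref{t:trees}
can be raised somewhat by allowing more moves. To reach the exponent $1$ by the argument
of \S\ref{ss:dim}, one would need $N^{2-o(1)}$ pairs in Theorem~\ref{t:dim}.

\subsection{}
By \cite[Thm~1.7]{CHP}, there is a constant $d$ such that graphs of average degree at
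most $d$ realize every positive integer. That proof relies on \cite{Shk26}, and the
constant is very large. Planar graphs have average degree less than $6$, so
Theorem~\ref{t:main} gives an elementary proof with $d=6$, in which the graphs are also
connected.

\subsection{}
The graphs we construct contain triangles and copies of $K_4$. We expect that either
can be avoided.

\begin{conj}\label{conj:next}
Every sufficiently large integer is the number of independent sets of a connected
bipartite planar graph, and also of a connected graph of treewidth at most~$2$.
\end{conj}

Both statements would follow if trees miss only finitely many integers. An approach
along the lines of this paper would need new gadgets, as well as a new way around the
obstruction in \S\ref{ss:product}.

{\footnotesize
\begin{thebibliography}{Wag09}

\bibitem[ABG]{ABG}
N.~Alon, M.~Buci\'c and L.~Gishboliner,
The spanning tree spectrum: improved bounds and simple proofs, preprint (2025).

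\bibitem[BK14]{BK14}
J.~Bourgain and A.~Kontorovich, On Zaremba's conjecture,
\emph{Ann.\ of Math.} \textbf{180} (2014), 137--196.

\bibitem[CHP]{CHP}
S.~H.~Chan, S.~Heilman and G.~Panova, Independent sets and continued fractions,
preprint (2026), arXiv:2604.19094.

\bibitem[CKP]{CKP}
S.~H.~Chan, A.~Kontorovich and I.~Pak, Spanning trees and continued fractions,
preprint (2024), arXiv:2411.18782.

\bibitem[Hua15]{Hua15}
S.~Huang, An improvement to Zaremba's conjecture,
\emph{Geom.\ Funct.\ Anal.} \textbf{25} (2015), 860--914.

\bibitem[Knu98]{Knu98}
D.~E.~Knuth, \emph{The art of computer programming}, Vol.~2, third ed.,
Addison-Wesley, 1998.

\bibitem[Law10]{Law10}
H.-F.~Law, On the number of independent sets in a tree,
\emph{Electron.\ J.\ Combin.} \textbf{17} (2010), N18.

\bibitem[Lin89]{Lin89}
V.~Linek, Bipartite graphs can have any number of independent sets,
\emph{Discrete Math.} \textbf{76} (1989), 131--136.

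\bibitem[PV22]{PV22}
M.~Pollicott and P.~Vytnova, Hausdorff dimension estimates applied to Lagrange and
Markov spectra, Zaremba theory, and limit sets of Fuchsian groups,
\emph{Trans.\ Amer.\ Math.\ Soc.\ Ser.~B} \textbf{9} (2022), 1102--1159.

\bibitem[Shk26]{Shk26}
I.~D.~Shkredov, On some results of Korobov and Larcher and Zaremba's conjecture,
preprint (2026), arXiv:2603.14116.

\bibitem[Wag09]{Wag09}
S.~Wagner, Almost all trees have an even number of independent sets,
\emph{Electron.\ J.\ Combin.} \textbf{16} (2009), R93.

\bibitem[Zha26]{Zha26}
X.~Zhang, Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture,
preprint (2026), arXiv:2605.02518.

\end{thebibliography}
}

\end{document}
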